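\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Comment on Eisenhart lifts and the first step of Jacobi's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A St\"ackel lift extends a system whose variables of separation are already known. We prove that the Riemannian Eisenhart lift cannot supply such variables to a system that has none, for all but finitely many values of the additive constant in the potential. The coordinates on the lift are arbitrary: they need be neither orthogonal nor adapted to the lift. No value is excluded for polynomial potentials, for homogeneous potentials of degree other than $-2$, or for lifts of compact simply connected manifolds.
\end{abstract}

In \cite{KT} Kub\r{u} and Tempesta show that the Riemannian Eisenhart lift of a St\"ackel system is a special case of their St\"ackel lift, and hence is separable. In \cite{Ts} Tsiganov observes that such lifts belong to the second step of Jacobi's method \cite{Jac}: one takes known variables of separation, adds new pairs of variables, and solves new separated relations for the constants.

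This says nothing about the first step, which is to find the variables. A lift might separate in coordinates that mix the new variable with the old ones, although the original system does not separate at all. Here we prove a converse to the result of \cite{KT} that rules this out.

Let $(M,g)$ be a connected, simply connected, real analytic Riemannian manifold of dimension $n$, and let $V$ be an analytic function on $M$. Put
\[
T=g^{ij}p_ip_j,\qquad H=T+V .
\]
The potential is defined up to a constant $c$, and each $c$ gives its own Eisenhart lift \cite{Eis}
\begin{equation}\label{lift}
H_c=T+(V+c)\,p_u^2,\qquad G=g+f^2du^2,\qquad f^{-2}=V+c .
\end{equation}
It is defined where $V+c>0$, and we consider only those $c$ for which this region is not empty. We call a Hamiltonian \emph{separable} if its Hamilton--Jacobi equation has an additively separated complete integral in some coordinates on some open part of the configuration space. If $W$ is such an integral for $H$, then $\beta(W+u)$ is one for $H_c$. So only the passage from $H_c$ to $H$ is in question.

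Benenti \cite{B97} and Benenti, Chanu and Rastelli \cite{BCR} use extended metrics of this kind to characterise separable natural Hamiltonians. There, as in \cite{KT}, the new coordinate is ignorable. In general it need not be. For $V=0$ the lift of $\mathbb R^n$ separates in ellipsoidal coordinates with arbitrary axes. For $V=q^{-2/3}$ on a half-line and $c=0$, the lift is $\frac23 s\,(ds^2+du^2)$ with $s=\frac32q^{2/3}$, and it separates after any rotation of the $(s,u)$-plane. Integrals that depend on the added variable are studied in \cite{MN} for Riemannian products and in \cite{FG} for Lorentzian lifts. Integrability is known to pass to the quotient by a compact group \cite{Z,J}, but the averaging used there does not give separation coordinates. We know of no earlier converse for arbitrary coordinates.

We call $c$ \emph{exceptional} if $H_c$ has a nonzero local complex integral $e^{\lambda u}\Phi(q,p,p_u)$, where $\lambda\neq0$ and $\Phi$ is a quadratic form in the momenta.

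\begin{theorem}\label{main}
The exceptional values form a finite set, whose size is bounded in terms of $n$ alone. If $c$ is not exceptional and $H_c$ is separable, then $H$ is separable. If $H_c$ separates in orthogonal coordinates, then so does $H$.
\end{theorem}

\begin{theorem}\label{none}
The value $c$ is not exceptional in either of the following cases.

{\rm(a)} $M$ is compact and $V+c>0$ everywhere.

{\rm(b)} $M$ is an open subset of Euclidean $\mathbb R^n$, and there are a ball $O$, a number $d$ and a sequence of numbers $s>0$ such that $s^{d+2}\to\infty$, $sO\subset M$, and the functions $V_s(q)=s^{-d}\bigl(V(sq)+c\bigr)$ converge in $C^\infty(O)$ to a function $V_\infty\not\equiv0$.
\end{theorem}

Case (b) covers every $c$ for polynomial potentials, for homogeneous potentials of degree other than $-2$, and for Newtonian potentials of finitely many centres with nonzero total mass. For homogeneous potentials of degree $-2$ it covers every $c\neq0$. For instance, the lift of a non-separable H\'enon--Heiles system does not separate in any coordinates. We shall also see that a constant potential has no exceptional values, so a Riemannian product $M\times\mathbb R$ is separable only if $M$ is.

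The same conclusion holds when several variables are added, one for each coupling constant.

\begin{theorem}\label{several}
Let $V_1,\ldots,V_\ell$ be analytic potentials, and suppose that $c_a$ is not exceptional for $V_a$, $a=1,\ldots,\ell$. If $T+\sum_a(V_a+c_a)\,p_{u_a}^2$ is separable in a region where all $V_a+c_a>0$, then one coordinate system on $M$ separates $T+\sum_a s_aV_a$ for all constants $s_a$.
\end{theorem}

\vskip0.2truecm
We begin with the exceptional values. With the convention $\dot F=\{F,H\}$, the function $e^{\lambda u}\Phi$ is an integral of $H_c$ if and only if
\begin{equation}\label{darb}
\{\Phi,T\}+p_u^2\{\Phi,V\}+2p_u(\lambda V+\kappa)\Phi=0,\qquad \kappa=\lambda c .
\end{equation}
Thus $\Phi$ is a Darboux polynomial. Write $\Phi=\Phi_2+\Phi_1p_u+\Phi_0p_u^2$, with $\Phi_k$ of degree $k$ in $p$. Then \eqref{darb} reads
\begin{equation}\label{sys}
\begin{aligned}
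\{\Phi_2,T\}&=0, & \{\Phi_0,T\}&=-\{\Phi_2,V\}-2(\lambda V+\kappa)\Phi_1,\\
\{\Phi_1,T\}&=-2(\lambda V+\kappa)\Phi_2,\quad & 0&=\{\Phi_1,V\}+2(\lambda V+\kappa)\Phi_0 .
\end{aligned}
\end{equation}
The three equations containing $T$ are Killing equations with sources. The standard prolongation (see \cite{GL}) turns them into a closed linear first-order system for the $2$-jet of $\Phi_2$, the $1$-jet of $\Phi_1$ and the value of $\Phi_0$. A solution is therefore determined by these data at one point. Since the coefficients are analytic and $M$ is simply connected, every local solution extends to $M$.

\begin{lemma}\label{finite}
The number of exceptional values is bounded in terms of $n$.
\end{lemma}

\begin{proof}
If $V$ is constant and $\lambda(V+c)\neq0$, then \eqref{sys} gives in turn $\Phi_0=0$, $\Phi_1=0$ and $\Phi_2=0$. So there are no exceptional values.

Now let $V$ be nonconstant, and treat $(\lambda,\kappa)\in\mathbb C^2$ as free parameters. Let $E_2$ be the space of complex quadratic integrals of $T$, and put
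\begin{align*}
E_1&=\bigl\{\Phi_1:\ \{\Phi_1,T\}\in E_2+VE_2\bigr\},\\
E_0&=\bigl\{\Phi_0:\ \{\Phi_0,T\}\in\{E_2,V\}+E_1+VE_1\bigr\}.
\end{align*}
Every solution lies in $E=E_2+E_1p_u+E_0p_u^2$. This space does not depend on $(\lambda,\kappa)$. Its dimension is bounded in terms of $n$, because the same is true of the spaces of Killing tensors of ranks $0$, $1$ and $2$. On $E$, equation \eqref{darb} is a linear system with coefficients affine in $(\lambda,\kappa)$. Hence the triples $(\lambda,\kappa,[\Phi])$ solving it form an algebraic subset of $\mathbb C^2\times\mathbb P(E)$.

Suppose that infinitely many pairs $(\lambda,\kappa)$ occur. Then this subset contains an irreducible curve $\Gamma$ on which $(\lambda,\kappa)$ is not constant. Represent $\Phi$ by a nonzero rational map $\Gamma\to E$, and put $p_u=1$. Along any trajectory $z(t)=(q(t),p(t))$ of $H$ we have
\[
\Phi(z(t))=\Phi(z(0))\exp\Bigl(-2\lambda\int_0^tV(q(\tau))\,d\tau-2\kappa t\Bigr).
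\]
For $z(0)$ in a dense open set, $\Phi(z(0))$ is not identically zero on $\Gamma$. For each $t$ the exponential is then a rational function on $\Gamma$, and so is its exponent. A pole of the exponent would be an essential singularity of the exponential. So the exponent has no poles on the smooth compactification of $\Gamma$, and it is constant on $\Gamma$.

Differentiating at $t=0$, we find that $\lambda V(q)+\kappa$ is constant on $\Gamma$ for a dense set of points $q$. Two different values of $V$ show that $\lambda$ and $\kappa$ are constant, a contradiction.

Thus finitely many pairs occur. They are the common zeros of minors of degree at most $\dim E$, so by B\'ezout's theorem there are at most $(\dim E)^2$ of them. The exceptional values are among the ratios $\kappa/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
Let $\Phi\neq0$ solve \eqref{darb} with $\lambda\neq0$.

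(a) Let $P$ be the first nonzero term of the sequence $\Phi_2,\Phi_1,\Phi_0,0$, and let $P'$ be the next term. By \eqref{sys}, $\{P,T\}=0$ and
\[
\{P'\bar P,T\}=-2\lambda(V+c)|P|^2 .
\]
The left side has zero integral over the unit cotangent bundle with respect to the Liouville measure, and the right side does not.

(b) The substitution $q\to sq$, $u\to s^{1+d/2}u$ gives a nonzero solution on $O$ for the potential $V_s$, with $\kappa=0$ and $\lambda_s=s^{1+d/2}\lambda$. Write it as $\Psi_2+\lambda_s\Psi_1p_u+\lambda_s^2\Psi_0p_u^2$. Then
\begin{align*}
\{\Psi_2,T\}&=0, & \{\Psi_0,T\}&=-\lambda_s^{-2}\{\Psi_2,V_s\}-2V_s\Psi_1,\\
\{\Psi_1,T\}&=-2V_s\Psi_2, & 0&=\lambda_s^{-2}\{\Psi_1,V_s\}+2V_s\Psi_0 .
\end{align*}
Normalise the initial data of the prolonged system at the centre of $O$ to have length one. The coefficients converge and $\lambda_s^{-2}\to0$, so a subsequence converges to a nonzero solution of the limit system. Where $V_\infty\neq0$, that system gives in turn $\Psi_0=0$, $\Psi_1=0$ and $\Psi_2=0$. The limit solution therefore vanishes on all of $O$, a contradiction.
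\end{proof}

From now on $c$ is not exceptional, and we write $X=\partial/\partial u$. Over a small box $U\times(u_1,u_2)$, the linear and the quadratic integrals of $H_c$ form finite-dimensional spaces on which $X$ acts. An eigenvector has the form $e^{\lambda u}\Phi$, so $\lambda=0$; in the linear case one squares the eigenvector. Therefore
\begin{equation}\label{P}
\text{all local linear and quadratic integrals of $H_c$ are polynomial in $u$.}
\end{equation}
In particular they extend to $U\times\mathbb R$. The rest of the proof uses only \eqref{P} and the form \eqref{lift} of the metric. We pass to smaller open sets whenever necessary.

\vskip0.2truecm
We use the classical description of separation for positive definite metrics, due to St\"ackel, Levi-Civita, Eisenhart, Benenti, and Kalnins and Miller \cite{B80,KM81,B97,B16}. A geodesic Hamiltonian is separable if and only if there are coordinates $x^1,\ldots,x^m,\theta^1,\ldots,\theta^r$, with momenta $p_i,\pi_\mu$, in which it equals
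\begin{equation}\label{nf}
\sum_{i=1}^m h_i(x)^{-2}p_i^2+\sum_{\mu,\nu=1}^r\gamma^{\mu\nu}(x)\pi_\mu\pi_\nu
\end{equation}
and each coefficient $F=h_i^{-2}$ or $F=\gamma^{\mu\nu}$ satisfies
\begin{equation}\label{LC}
L_{jk}F:=\partial_j\partial_kF+(\partial_k\ln h_j^2)\,\partial_jF+(\partial_j\ln h_k^2)\,\partial_kF=0,\qquad j\neq k .
\end{equation}
We call such coordinates \emph{normal}. Orthogonal separation is the case $r=0$. A potential $V(x)$ that satisfies \eqref{LC} can be added to \eqref{nf} without destroying the separation.

In normal coordinates the Killing--Eisenhart equations
\begin{equation}\label{KE}
\partial_j\rho_i=(\rho_i-\rho_j)\,\partial_j\ln h_i^2,\qquad i,j=1,\ldots,m,
\end{equation}
have exactly one solution with any prescribed values at a point. Their solutions give the commuting integrals
\begin{equation}\label{K}
K=\sum_i\rho_ih_i^{-2}p_i^2+\sum_{\mu,\nu} K^{\mu\nu}(x)\pi_\mu\pi_\nu,\qquad dK^{\mu\nu}=\sum_j\rho_j\,\partial_j\gamma^{\mu\nu}dx^j .
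\end{equation}

We identify linear integrals with Killing vectors, and quadratic integrals with $G$-symmetric operators. Let $D$ be the span of the $\pi_\mu$, and let $\mathcal K$ be the space of all integrals \eqref{K}. For a basis $Z_1,\ldots,Z_r$ of $D$ put $\varpi=Z_1^\flat\wedge\dots\wedge Z_r^\flat$, with $\varpi=1$ if $r=0$. The pair $(D,\mathcal K)$ has the following properties.
\begin{itemize}
\item[(i)] $\dim D=r$ and $\dim\mathcal K=m+r(r+1)/2$, where $m+r=n+1$. The space $\mathcal K$ contains all products of two elements of $D$, and all elements of $D$ and $\mathcal K$ are in involution.
\item[(ii)] For all $Z\in D$, all $K,K'\in\mathcal K$ and all vectors $Y$,
\[
\varpi\wedge dZ^\flat=0,\qquad\varpi\wedge(KZ)^\flat=0,\qquad\varpi\wedge\bigl((KK'-K'K)Y\bigr)^\flat=0 .
\]
\end{itemize}

The next lemma is a version of the intrinsic criteria in \cite{KM80,KM81,B97}. We include the proof because we shall apply it to a limit, for which pointwise independence is not known in advance.

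\begin{lemma}\label{crit}
Any spaces $D$ and $\mathcal K$ of linear and quadratic integrals of $H_c$ that satisfy {\rm(i)} and {\rm(ii)} come from normal coordinates on some open set.
\end{lemma}

\begin{proof}
Take an open set where $D$ has constant pointwise rank $r'$, and let $Z_1,\ldots,Z_{r'}\in D$ be independent there. Any $Z\in D$ equals $\sum a_\mu Z_\mu$ for some functions $a_\mu$. Commutativity gives $Z_\nu a_\mu=0$. The Killing equation for $Z$, contracted with $Z_\nu$, then gives $\sum_\mu G(Z_\mu,Z_\nu)\,da_\mu=0$. The Gram matrix is positive definite, so the $a_\mu$ are constant and $r'=r$.

By (ii), the distribution $D^\perp$ is integrable, and the operators in $\mathcal K$ preserve it and commute on it. Choose coordinates $y$ on one leaf and transport them by the flows of $D$, with parameters $\theta$. Then
\[
H_c=T_0+\gamma^{\mu\nu}(y)\pi_\mu\pi_\nu,\qquad K=K_0+K^{\mu\nu}(y)\pi_\mu\pi_\nu ,
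\]
where $T_0$ and $K_0$ involve only $y$ and its momenta. The $K_0$ are integrals of $T_0$ in involution, and $dK^{\mu\nu}=K_0\,d\gamma^{\mu\nu}$. If $K_0=0$, the $K^{\mu\nu}$ are constant. Hence the $K_0$ form a space of dimension $m$.

Let $e_1,\ldots,e_m$ be a common orthonormal eigenframe of the $K_0$, with eigenvalues $\rho_i$. The Killing equation implies
\[
e_j(\rho_i)=2(\rho_j-\rho_i)\langle\nabla_{e_i}e_i,e_j\rangle\qquad\text{for all }i,j .
\]
So $K_0$ is determined by its eigenvalues at one point. By the dimension count, these eigenvalues are arbitrary.

Let $P_i$ be the momentum of $e_i$. At a given point choose $K_0=P_i^2$ and $K_0'=P_j^2$. For distinct $i,j,k$, the coefficient of $P_iP_jP_k$ in $\{K_0,K_0'\}$ at that point is $\pm4\langle[e_i,e_j],e_k\rangle$, and it must vanish. Hence $e_i=h_i^{-1}\partial_i$ in suitable coordinates $x^i$, and \eqref{KE} holds.

The form $\sum_j\rho_j\partial_jF\,dx^j$ equals $d(\rho_ih_i^{-2})$ for $F=h_i^{-2}$, and it equals $dK^{\mu\nu}$ for $F=\gamma^{\mu\nu}$. By \eqref{KE}, its closedness means $(\rho_j-\rho_k)L_{jk}F=0$. This proves \eqref{LC}.
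\end{proof}

We now move a given separation to infinity along $X$. This is the usual way of finding a fixed point of a unipotent group.

\begin{lemma}\label{limit}
If $H_c$ is separable, then it has normal coordinates whose pair $(D,\mathcal K)$ is invariant under $X$. The number $r$ is unchanged.
\end{lemma}

\begin{proof}
Start from any normal coordinates on a box. By \eqref{P}, their integrals extend to $U\times\mathbb R$. Properties (i) and (ii) hold there too, since they are identities polynomial in $u$.

The translates $(D_t,\mathcal K_t)$ under $u\to u+t$ have the same properties. They form a curve in a product of two finite-dimensional Grassmannians, with Pl\"ucker coordinates polynomial in $t$. This curve has a limit as $t\to\infty$, and the limit is invariant under translations. Properties (i) and (ii) are closed conditions, so Lemma \ref{crit} applies to the limit.
\end{proof}

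An invariant separation need not have $u$ as a coordinate, as the rotated coordinates in the example above show. The last lemma shows that such a rotation is all that has to be undone.

\begin{lemma}\label{adapt}
If $(D,\mathcal K)$ is invariant under $X$, then there are normal coordinates in which $u$ is one of the $x^i$ and $X$ is the corresponding coordinate field. If $r=0$, these coordinates are orthogonal.
\end{lemma}

\begin{proof}
By \eqref{lift}, $du=X^\flat/\langle X,X\rangle$ and $\langle X,X\rangle=f^2$.

\emph{First, $X$ commutes with $D$.} It acts on $D$ nilpotently. If the action were nonzero, there would be $Z\in D$ with $Z'=[X,Z]\neq0$ and $[X,Z']=0$. The Killing field $Z'$ commutes with $X$ and $Z$, so it annihilates $Zu=\langle X,Z\rangle/\langle X,X\rangle$. Hence $Z(Z'u)=0$ as well.

Put $A=\langle X,X\rangle$, $B=\langle X,Z'\rangle$ and $C=\langle Z',Z'\rangle$. Then
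\[
ZA=-2B,\qquad ZB=-C,\qquad ZC=0 .
\]
The equation $Z(B/A)=0$ becomes $AC=2B^2$. Applying $Z$ again gives $BC=0$. Together these give $C=0$, a contradiction.

\emph{Next, we make $X$ tangent to the $x$-directions.} The field $X$ commutes with $D$ and preserves $D^\perp$. It also preserves the common eigendirections of $\mathcal K$ in $D^\perp$. Therefore
\[
X=\sum_i\xi^i(x^i)\,\partial_i+\sum_\mu b^\mu\frac{\partial}{\partial\theta^\mu},\qquad b^\mu=\mathrm{const}.
\]
The components of $du=X^\flat/f^2$ do not depend on $\theta$. Since $du$ is closed, the derivatives $\partial u/\partial\theta^\mu$ are constant.

Suppose that $b=\sum b^\mu\partial/\partial\theta^\mu$ is nonzero. Then $du(b)=\langle b,b\rangle/f^2>0$. After a linear change of $\theta$ we have $b=\partial/\partial\theta^1$ and $\partial u/\partial\theta^\mu=0$ for $\mu>1$. The latter means that $b$ is orthogonal to the remaining fields $\partial/\partial\theta^\mu$. We may therefore count $\theta^1$ among the $x^i$. The coordinates stay normal, because no coefficient depends on $\theta^1$. So we may assume that $b=0$.

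After shrinking the domain and reparametrising the $x^i$ separately, we have $X=\sum_{i\in I}\partial_i$ for a nonempty set of indices $I$. Since $X$ is Killing, it annihilates $f$ and all the coefficients in \eqref{nf}. The function $u$ depends only on the $x^i$ with $i\in I$, and
\[
w_i:=\partial_iu=h_i^2/f^2>0,\qquad\sum_{i\in I}w_i=1,\qquad Xw_i=0\qquad(i\in I).
\]

\emph{Now we show that the $w_i$ are constant.} By \eqref{P} and \eqref{K}, the map $\rho\mapsto X\rho$ is nilpotent on the solutions of \eqref{KE}. Identify these solutions with their values at an arbitrary fixed point. For $i\in I$, equations \eqref{KE} and $Xf=Xw_i=0$ give
\[
X\rho_i=(\Lambda\rho)_i-\sum_{j\in I}\rho_j\,\partial_j\ln f^2,\qquad
(\Lambda\rho)_i=-\frac1{w_i}\sum_{j\in I}(\partial_i\partial_ju)\,\rho_j .
\]
The second term in $X\rho_i$ does not depend on $i$. Hence $\Lambda$ is nilpotent on $\mathbb R^I$ modulo the vector $(1,\ldots,1)$. It annihilates that vector, so it is nilpotent on $\mathbb R^I$.

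But $\Lambda$ is self-adjoint for the positive definite form $\sum_{i\in I}w_i\rho_i^2$. Thus $\Lambda=0$, that is, $\partial_jw_i=0$ for all $i,j\in I$.

\emph{Finally, we rotate.} Rescale the $x^i$, $i\in I$, by the constants $a_i=\sqrt{w_i}$. Up to a constant in $u$, we obtain
\[
h_i=f\quad(i\in I),\qquad X=\sum_{i\in I}a_i\partial_i,\qquad u=\sum_{i\in I}a_ix^i,\qquad\sum_{i\in I}a_i^2=1 .
\]
For distinct $i,k\in I$ and any function $F$,
\begin{equation}\label{id}
\partial_i\partial_k(f^2F)=f^2L_{ik}F+F\,\partial_i\partial_k(f^2).
\end{equation}
Taking $F=f^{-2}$ gives $\partial_i\partial_k(f^2)=0$. Then $\partial_i\partial_k(f^2F)=0$ for every coefficient $F$ in \eqref{nf}. The functions $f^2$ and $f^2F$ are annihilated by $X$, and all $a_i$ are nonzero. So their second derivatives $\partial_i^2$, $i\in I$, vanish too. These functions are therefore affine in the variables $x^i$, $i\in I$.

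Make a constant orthogonal transformation of these variables so that one of them becomes $u$. Its coordinate field is then $X$. The form \eqref{nf} and its coefficients are unchanged, and we check \eqref{LC} in the new coordinates. For two indices in $I$ it follows from \eqref{id} and the affine dependence. For $i\in I$ and $j\notin I$, the expression
\[
L_{ij}F=\partial_i\partial_jF+(\partial_j\ln f^2)\,\partial_iF+(\partial_i\ln h_j^2)\,\partial_jF
\]
is linear in the vector $\partial_i$, so it still vanishes. The equations with both indices outside $I$ do not change. Hence the new coordinates are normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is Lemma \ref{finite}. If $H_c$ is separable, take the coordinates given by Lemmas \ref{limit} and \ref{adapt}. Those other than $u$ are annihilated by $X$, so they are coordinates on $M$.

Deleting the term $f^{-2}p_u^2$ from \eqref{nf} leaves $T$ in the same form. Equations \eqref{LC} hold for its coefficients and for $f^{-2}=V+c$. Hence $H$ is separable. If we started with $r=0$, the resulting coordinates are orthogonal.
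\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
Put $X_a=\partial/\partial u_a$. Suppose that some $X_a$ has a nonzero eigenvalue on the quadratic integrals. Then there is an integral $\exp(\sum_b\lambda_bu_b)\,\Phi$ with $\lambda_a\neq0$. Expand $\Phi$ in the momenta $p_{u_b}$, $b\neq a$, and take a nonzero coefficient of lowest total order. After multiplication by a power of $p_{u_a}$, it is a quadratic solution of \eqref{darb} for $V_a$ and $c_a$, contrary to the hypothesis. So \eqref{P} holds for each $u_a$.

Apply Lemmas \ref{limit} and \ref{adapt} to $X_1,\ldots,X_\ell$ in turn. After each step we count $u_a$ among the $\theta^\mu$, so that $X_a\in D$. The earlier fields remain in $D$. Indeed, they commute with $X_a$, so they survive the limit. They also annihilate $u_a$, so they lie in the part of $D$ that Lemma \ref{adapt} leaves unchanged.

At the end all $X_a$ belong to $D$. As in Lemma \ref{adapt}, each $u_a$ is then an affine function of $\theta$ alone. Choose $\theta^a=u_a$ for $a\le\ell$, and choose the other $\theta^\mu$ to be annihilated by all $X_a$. The $x^i$ and these other $\theta^\mu$ are normal coordinates for $T$, and each $V_a+c_a=\gamma^{aa}$ satisfies \eqref{LC}.
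\end{proof}

\vskip0.2truecm
In summary, suppose that $c$ is not exceptional and the Eisenhart lift separates in any coordinates at all. Then it also separates through relations
\[
p_i^2+\psi_i^{\mu\nu}(x^i)\beta_\mu\beta_\nu+v_i(x^i)\beta^2=\sum_kS_{ik}(x^i)\,\alpha_k,\qquad\pi_\mu=\beta_\mu,\qquad p_u=\beta ,
\]
where $x^i,\theta^\mu$ are variables of separation for the original system. These are relations of the two types described in \cite{Ts}. So such a lift never performs Jacobi's first step for a system where that step is impossible.

Exceptional values do occur. For $V=q^{-2}$ and $c=0$ the lift is the plane in polar coordinates, with the integral $e^{2iu}(p+ip_u/q)^2$. We have not decided whether the conclusion of Theorem \ref{main} holds at exceptional values, and we know no counterexample. Lorentzian lifts and magnetic terms are not covered by our proof.

\begin{thebibliography}{99}

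\bibitem{KT} O. Kub\r{u}, P. Tempesta, \emph{St\"ackel and Eisenhart lifts, Haantjes geometry and Gravitation}, arXiv:2509.19950.

\bibitem{Ts} A.V. Tsiganov, \emph{Comment on: ``St\"ackel and Eisenhart lifts, Haantjes geometry and Gravitation''}, arXiv:2511.05765.

\bibitem{Jac} C.G.J. Jacobi, \emph{Vorlesungen \"uber Dynamik}, Reimer, Berlin, 1866.

\bibitem{Eis} L.P. Eisenhart, \emph{Dynamical trajectories and geodesics}, Ann. of Math. 30 (1928--29), 591--606.

\bibitem{B97} S. Benenti, \emph{Intrinsic characterization of the variable separation in the Hamilton--Jacobi equation}, J. Math. Phys. 38 (1997), 6578--6602.

\bibitem{BCR} S. Benenti, C. Chanu, G. Rastelli, \emph{Variable separation for natural Hamiltonians with scalar and vector potentials on Riemannian manifolds}, J. Math. Phys. 42 (2001), 2065--2091.

\bibitem{MN} V.S. Matveev, Yu. Nikolayevsky, \emph{Killing tensors on reducible spaces}, Manuscripta Math. (2025).

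\bibitem{FG} A.P. Fordy, A. Galajinsky, \emph{Eisenhart lift of 2-dimensional mechanics}, arXiv:1901.03699.

\bibitem{Z} Nguyen Tien Zung, \emph{Reduction and integrability}, arXiv:math/0201087.

\bibitem{J} B. Jovanovi\'c, \emph{Symmetries and integrability}, arXiv:0812.4398.

\bibitem{GL} A.R. Gover, T. Leistner, \emph{Invariant prolongation of the Killing tensor equation}, Ann. Mat. Pura Appl. 198 (2019), 307--334.

\bibitem{B80} S. Benenti, \emph{Separability structures on Riemannian manifolds}, Lecture Notes in Math. 836, Springer, 1980, 512--538.

\bibitem{KM81} E.G. Kalnins, W. Miller Jr., \emph{Killing tensors and nonorthogonal variable separation for Hamilton--Jacobi equations}, SIAM J. Math. Anal. 12 (1981), 617--629.

\bibitem{B16} S. Benenti, \emph{Separability in Riemannian manifolds}, SIGMA 12 (2016), 013.

\bibitem{KM80} E.G. Kalnins, W. Miller Jr., \emph{Killing tensors and variable separation for Hamilton--Jacobi and Helmholtz equations}, SIAM J. Math. Anal. 11 (1980), 1011--1026.

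\end{thebibliography}

\end{document}
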